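\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\uag}{U(A_\Gamma)}
\newcommand{\vcdu}{\textsc{vcd}(U(A_\Gamma))}
\newcommand{\spine}{K_\Gamma}
\newcommand{\res}{K'_\Gamma}
\newcommand{\Sal}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
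\newcommand{\cT}{\mathcal{T}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Principal rank and VCD]{Principal rank equals VCD for all untwisted automorphism groups of RAAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every right-angled Artin group $A_\Gamma$, we prove that the virtual cohomological dimension of the untwisted subgroup $\uag\leq\Out(A_\Gamma)$ is the principal rank of $\Gamma$. This confirms a conjecture suggested by Millard and Vogtmann, which Corrigan proved for spiky, barbed graphs. The proof collapses the spine of untwisted Outer space equivariantly onto a cubical subcomplex of that dimension. As an application, we compute the difference between the dimension of the spine and $\vcdu$ for every $\Gamma$, and so determine when the two agree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview of results}

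Let $\Gamma$ be a finite simplicial graph with vertex set $V$. The \emph{right-angled Artin group} $A_\Gamma$ is generated by $V$, subject to the relations that adjacent vertices commute. The \emph{untwisted subgroup} $\uag\leq\Out(A_\Gamma)$ is generated by inversions, graph automorphisms, partial conjugations, and transvections between non-commuting generators. Charney--Stambaugh--Vogtmann \cite{CSV} showed that it acts properly and cocompactly on a contractible cube complex $\spine$, the \emph{spine} of untwisted Outer space. Millard--Vogtmann \cite{MV} found a free abelian subgroup of $\uag$ whose rank is a combinatorial invariant $M(L)$, the \emph{principal rank} of $\Gamma$. Thus
\[M(L)\leq\vcdu\leq\dim(\spine).\]

Millard and Vogtmann suggest as a conjecture that the first inequality is always an equality \cite[\S1]{MV}. Corrigan \cite[Theorem A]{Cor} proves this, by retracting the spine, when $\Gamma$ satisfies two conditions called \emph{spiky} and \emph{barbed}, and asks whether it holds in general \cite[\S1.4]{Cor}. We remove both conditions.

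\begin{mainthm}[\ref{cor:main}]\label{thm:A}
For every finite simplicial graph $\Gamma$ we have $\vcdu=M(L)$. Furthermore, $\spine$ admits a $\uag$-equivariant strong deformation retraction onto a cubical subcomplex $\res$ of dimension $M(L)$.
\end{mainthm}

Together with the subgroups of \cite{MV}, this gives the following.

\begin{maincor}
For every $\Gamma$, the largest rank of a free abelian subgroup of $\uag$ is $\vcdu$.
\end{maincor}

We also determine the defect in the second inequality. A vertex $v$ \emph{dominates} $u$ if $\lk(u)\subsetneq\lk(v)$, and $u$ is \emph{principal} if no vertex dominates it. For non-principal $u$, consider the largest cliques consisting of vertices which dominate $u$. Let $\mu(u)$ be the number of components of $\Gamma\setminus\operatorname{st}(u)$ containing such a clique. It depends only on $\lk(u)$.

\begin{mainthm}[\ref{thm:gap}]\label{thm:C}
For every $\Gamma$,
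\[\dim(\spine)-\vcdu=\sum_u\bigl(\mu(u)-1\bigr),\]
where $u$ runs over the non-principal vertices, one for each link. In particular, $\spine$ itself realises $\vcdu$ if and only if $\mu(u)=1$ for all non-principal $u$.
\end{mainthm}

\subsection{Strategy of proofs}

Cubes of $\spine$ are described by compatible sets $\Pi$ of $\Gamma$-Whitehead partitions. To $\Pi$ we attach a set $E(\Pi)$ of \emph{embraced} partitions, which can be added to or deleted from $\Pi$ without changing $E(\Pi)$. This develops the \emph{hugged} partitions of \cite{Cor}. A hugged partition is enclosed by at most two partitions with a common base, while an embraced one is enclosed by any number of partitions based in a common component of the complement of a star. We never use a component which is strictly larger than all its competitors, and this is what makes hypotheses on $\Gamma$ unnecessary.

Adding and deleting embraced partitions divides the cubes of $\spine$ into classes. We keep the smallest subcomplex which is a union of classes and contains all one-element classes, and collapse the remaining classes along free faces. To bound the dimension of what is kept, we count partitions one separating subset of $\Gamma$ at a time, which reduces the problem to counting edges in trees. An explicit set of principal partitions attains the resulting bound.

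\subsection{Context}

For free groups, Theorem \ref{thm:A} is due to Culler--Vogtmann \cite{CuV}, and no retraction is needed. Millard--Vogtmann \cite{MV} give a sufficient condition for $M(L)=\dim(\spine)$. For barbed graphs where this equality fails, they use free faces to lower the dimension by one. Corrigan \cite{Cor} extends their method, shows that the difference in Theorem \ref{thm:C} is unbounded, and disproves one natural guess at its value. Symmetric automorphism groups of RAAGs are studied from a similar viewpoint in \cite{Cor2,AM}.

Day--Sale--Wade \cite{DSW} give a recursive algorithm computing $\vcdu$ for any $\Gamma$. It does not identify the answer with the principal rank, nor does it retract the spine. Our estimate at a single separating subset is modelled on their calculation for Fouxe-Rabinovitch groups, and on the Outer space of a free product \cite{GL}. The idea of organising partitions into petals and labelled trees goes back to McCullough--Miller \cite{MM}, and our collapse is a form of discrete Morse theory \cite{For}.

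\subsection{Further directions}

We do not know whether $\res$ is minimal among invariant deformation retracts of $\spine$. It would also be interesting to adapt the construction to Abgrall's relative spines \cite{Abg}.

\subsection*{Organisation}

Notation and quoted results are in \S\ref{sec:prelim}. We construct $\res$ in \S\ref{sec:retraction}, prove Theorem \ref{thm:A} in \S\ref{sec:vcd}, and prove Theorem \ref{thm:C} in \S\ref{sec:gap}.

\section{Separators, partitions and the untwisted spine}\label{sec:prelim}

\subsection{Graph-theoretic preliminaries}

Let $\Gamma^\pm$ be the graph on $V^\pm=V\sqcup V^{-1}$ in which $x^{\pm1}$ and $y^{\pm1}$ are adjacent whenever $x,y$ are adjacent in $\Gamma$. From now on links are taken in $\Gamma^\pm$ and regarded as subsets of $V^\pm$. They are \emph{symmetric}, that is, closed under inversion. Vertices with equal links are \emph{twins}. Let $z$ be the number of \emph{central} vertices of $\Gamma$, meaning those adjacent to all others.

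For $A\subseteq V^\pm$, let $\partial A$ be the set of vertices outside $A$ with a neighbour in $A$, and put $\ol A=V^\pm\setminus(A\cup\partial A)$. Then $A\subseteq B$ implies $\ol B\subseteq\ol A$. We call $A$ and $B$ \emph{apart} if $A\subseteq\ol B$, or equivalently $B\subseteq\ol A$.

\begin{definition}
Let $S\subseteq V^\pm$ be symmetric, possibly empty. An \emph{$S$-atom} is a component $A$ of $\Gamma^\pm\setminus S$. It is \emph{full} if $\partial A=S$. Write $\cA_S$ for the set of full $S$-atoms and $N_S=|\cA_S|$. We call $S$ a \emph{separator} if $N_S\geq2$.

An atom $C$ of a separator $S$ is \emph{heavy} if it is not a singleton and contains a vertex adjacent to all of $S$. Its \emph{weight} $d(C)$ is the largest cardinality of a clique of such vertices in $C$. Its \emph{size} $s(C)$ is the number of twin classes in $C$. A heavy $S$-atom $C$ is \emph{minor} if $S$ is the link of a vertex and $s(C)\leq s(D)$ for some other heavy $S$-atom $D$.
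\end{definition}

We will use the following observations freely. An atom $A$ is either a singleton or symmetric, and it is a full $\partial A$-atom. Each link $\lk(u)$ is a separator, as $\{u\}$ and $\{u^{-1}\}$ are full atoms, and it has a heavy atom exactly when $u$ is non-principal. Of any two heavy $\lk(u)$-atoms, at least one is minor. A heavy atom $C$ is full, so it determines $S=\partial C$. It is also a union of twin classes. Indeed, a twin of $x\in C$ has a neighbour in $C$, so lies in $C\cup S$, and it cannot lie in $S$ because $x$ has no neighbour in another full atom.

\begin{lemma}\label{lem:minor}
Let $C$ be a heavy atom, let $u'\in C$, and let $C'$ be a heavy $\lk(u')$-atom. If $\partial C\subseteq\lk(u')$, or if $C$ and $C'$ are both minor, then $C'\subsetneq C$.
\end{lemma}

\begin{proof}
Put $S=\partial C$ and $S'=\lk(u')$. Since $S'$ meets $C$, every heavy $S'$-atom has a neighbour in $C$. Hence a heavy $S'$-atom disjoint from $S$ is contained in $C$, and properly so since it omits $u'$. This settles the first case.

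Suppose that $C,C'$ are minor, with $S=\lk(u)$, and that $C'$ meets $S$. Since $u'\notin S$ we have $u\notin S'$. Therefore $u\in C'$, and so $S\setminus S'\subseteq C'$. Every other heavy $S'$-atom $D'$ is thus disjoint from $S$, whence $D'\subsetneq C$. Our assumptions are now symmetric in $C$ and $C'$, so also $D\subsetneq C'$ for every heavy $S$-atom $D\neq C$. Choosing $D,D'$ to witness that $C,C'$ are minor gives the contradiction
\[s(C)\leq s(D)<s(C')\leq s(D')<s(C).\qedhere\]
\end{proof}

\subsection{$\Gamma$-Whitehead partitions}

A \emph{partition} $\cP$ with \emph{base} $m\in V^\pm$ divides $V^\pm\setminus\lk(m)$ into two unordered \emph{sides} $P\ni m$ and $\ol P\ni m^{-1}$, each a union of $\lk(m)$-atoms. Its \emph{link} is $\lk(\cP)=\lk(m)=\partial P$, so the bar notation agrees with that above. The base is not part of the data, but all bases are twins. We say $\cP$ \emph{splits} $x$ if it separates $x$ from $x^{-1}$, in which case $\lk(x)\subseteq\lk(\cP)$. A partition is \emph{thin} if it has a singleton side, and otherwise it is a \emph{$\Gamma$-Whitehead partition}, or \emph{$\Gamma$-partition}. There are $2|V|-z$ thin partitions.

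Two partitions are \emph{adjacent} if their bases are, and \emph{compatible} if they are adjacent or have a pair of disjoint sides. Disjoint sides $P,Q$ of non-adjacent partitions are apart: a base of $\cQ$ lying in $Q$ lies in $\ol P$, so its link $\partial Q$ misses $P$ (cf.\ \cite[Lemma 3.4]{CSV}). Call two partitions \emph{nested} if they have sides which are apart. Then compatible means adjacent or nested. A thin partition is compatible with every partition.

A \emph{compatible set} is a set of pairwise compatible $\Gamma$-partitions. The \emph{principal rank} $M(L)$ is the largest cardinality of a compatible set whose members have principal bases.

\subsection{The untwisted spine}

We recall what we need from \cite[\S\S3--4]{CSV}; see also \cite[\S2]{BCV} and \cite[\S3]{MV}.

\begin{enumerate}[(F1)]
\item A \emph{region} of a compatible set $\Pi$ is a choice of one side of each member, no two being apart. Any such choice for a subset of $\Pi$ extends to a region. The \emph{blowup} $\Sal^\Pi$ is a cube complex whose vertices are the regions. Regions differing only at $\cP$ are joined by an edge labelled $\cP$. The other edges are oriented and labelled by elements of $V$. An edge labelled $v$ ends (respectively, starts) at a region exactly when no unchosen side contains $v$ (respectively, $v^{-1}$). There is one two-sided hyperplane for each label, and two hyperplanes cross exactly when their labels have adjacent bases. Here a vertex is its own base.

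\item A \emph{$\Gamma$-complex} is a cube complex isomorphic to a blowup. The spine $\spine$ is the geometric realisation of the poset of $\Gamma$-complexes with untwisted markings, ordered by hyperplane collapse. Every element lies above a \emph{marked Salvetti} $\sigma$, that is, a marked copy of $\Sal^\emptyset$. Blowing up identifies the poset of compatible sets with the poset of elements $\geq\sigma$. Up to isomorphism, the collapses between these elements are the maps $\Sal^{\Pi}\to\Sal^{\Pi'}$ collapsing the hyperplanes labelled by $\Pi\setminus\Pi'$.

\item The intervals $[X,Y]$ of the poset make $\spine$ a cube complex. Those in the star of $\sigma$ are written $c(\Pi_1,\Pi_2)$, where $\Pi_1\subseteq\Pi_2$, and have dimension $|\Pi_2\setminus\Pi_1|$. The complex $\spine$ is contractible, and $\uag$ acts on it properly and cocompactly by changing markings.
\end{enumerate}

The group $\uag$ is virtually torsion-free \cite{ChV}. Hence $\vcdu$ is at most the dimension of any invariant contractible subcomplex of $\spine$ \cite[VIII.11]{Bro}. The lower bound is supplied by the following result.

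\begin{theorem}[{\cite[Theorem 4.25]{MV}}]\label{thm:MV}
There is a free abelian subgroup of rank $M(L)$ in $\uag$.
\end{theorem}

Our notion of compatibility is that of \cite{BCV,Cor}. It is called weak compatibility in \cite{MV}, where it is shown to lead to the same results as the notion used there.

\section{The retraction process}\label{sec:retraction}

\subsection{Embraced partitions}

Let $C$ be a heavy $S$-atom. If a partition $\cP$ is based in $C$, then $\lk(\cP)\subseteq C\cup S$, so every other $S$-atom lies in one side of $\cP$.

\begin{definition}
Let $\Pi$ be a compatible set. Declare two elements of $\ol C$ equivalent if no member of $\Pi$ based in $C$ separates them. The equivalence classes are the \emph{petals} of $\Pi$ at $C$. They are unions of $S$-atoms, so they divide $\cA_S\setminus\{C\}$ into non-empty \emph{blocks}. We write $\pi_C(\Pi)$ for the set of blocks.

A $\Gamma$-partition $\cQ$, not necessarily in $\Pi$, is \emph{embraced} by $\Pi$ if one of its sides is a petal of $\Pi$ at a minor $\lk(\cQ)$-atom. We write $E(\Pi)$ for the set of these.
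\end{definition}

If $\cP$ is based in $C$ and some element of $S$ lies outside $\lk(\cP)$, then the side containing that element contains every full atom other than $C$. Consequently
\begin{equation}\label{eq:blocks}
\pi_C(\Pi)\text{ depends only on the members of $\Pi$ based in $C$ whose link contains }\partial C.
\end{equation}

\begin{lemma}\label{lem:petal}
Let $C$ be heavy. Let $\cR$ be a partition with a base in $\ol C$ which is compatible with every member of $\Pi$. Then one side of $\cR$ contains $C$, and the other lies in a single petal of $\Pi$ at $C$.
\end{lemma}

\begin{proof}
The connected set $C$ misses $\lk(\cR)$, so it lies in a side $\ol R$, and $R\subseteq\ol C$. Let $\cP\in\Pi$ be based in $C$. It is not adjacent to $\cR$, so the two are nested. Both sides of $\cP$ meet $C\subseteq\ol R$. Hence it is $R$ which is apart from a side of $\cP$, and $R$ lies in the other side.
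\end{proof}

\subsection{Key lemmas}

We first show that embraced partitions may be added and deleted at will.

\begin{lemma}\label{lem:key}
Let $\Pi$ be a compatible set, and put $\Pi_-=\Pi\setminus E(\Pi)$ and $\Pi_+=\Pi\cup E(\Pi)$.
\begin{enumerate}[(i)]
\item $\Pi_+$ is a compatible set.
\item If $\Pi_-\subseteq\Pi'\subseteq\Pi_+$, then $\Pi'$ and $\Pi$ have the same petals at every minor atom. In particular $E(\Pi')=E(\Pi)$.
\item $\pi_C(\Pi_+)=\pi_C(\Pi)$ for every heavy atom $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be heavy. Suppose $\cR\in E(\Pi)$ is based in $C$, and let $C'$ be a minor $\lk(\cR)$-atom at which a side of $\cR$ is a petal. If $C$ is minor, or if $\partial C\subseteq\lk(\cR)$, then Lemma \ref{lem:minor} gives $C'\subsetneq C$, so $\ol C\subseteq\ol{C'}$. In these cases:
\begin{equation}\label{eq:descent}
\text{elements of $\ol C$ separated by $\cR$ are separated by a member of $\Pi$ based in $C'\subsetneq C$.}
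\end{equation}
Part (iii) follows from \eqref{eq:blocks} and \eqref{eq:descent}. For minor $C$, induction on $|C|$ using \eqref{eq:descent} shows that two elements of $\ol C$ separated by a member of $\Pi_+$ based in $C$ are separated by a member of $\Pi_-$ based in $C$. This proves (ii).

For (i), let $\cQ\in E(\Pi)$ have a side $Q$ which is a petal at the minor $\lk(\cQ)$-atom $C$, and first let $\cR\in\Pi$. If $\cR$ has a base in $\partial C$, it is adjacent to $\cQ$. If it has a base in $C$, then $Q$ lies in one of its sides. If it has a base in $\ol C$, then by Lemma \ref{lem:petal} one of its sides lies in $Q$ or in $\ol Q$. So every member of $E(\Pi)$ is compatible with every member of $\Pi$. The same three cases now apply to $\cR\in E(\Pi)$, using \eqref{eq:descent} in the second.
\end{proof}

A $\Gamma$-complex can be a blowup in many ways, so we need to recognise embraced partitions from the cube complex alone. Let $\cB$ consist of the sides of members of $\Pi$ and the singletons $\{x\}$ for $x\in V^\pm$. Each element of $\cB$ is a side of a partition, possibly thin, and we speak of its base accordingly. Call $B\in\cB$ \emph{outward} at a region if it is a singleton or an unchosen side.

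Label the half-edges of $\Sal^\Pi$ by $\cB$ as follows. Each half of an edge labelled $\cP$ receives the side of $\cP$ which is outward at its vertex. The terminal and initial halves of an edge labelled $v$ receive $\{v\}$ and $\{v^{-1}\}$. The half-edges dual to a hyperplane form two parallelism classes, which are distinguished by these labels. By (F1), \emph{the labels at a vertex are the outward elements which are maximal under inclusion}. Indeed, one may switch to an unchosen side exactly when it lies in no other unchosen side.

\begin{lemma}\label{lem:germs}
Let $Q$ be a side of $\cQ\in\Pi$, and let $\cB_Q$ be the set of maximal elements of $\{B\in\cB: B\subsetneq\ol Q\}$.
\begin{enumerate}[(i)]
\item An element $B\neq Q$ of $\cB$ lies in $\cB_Q$ if and only if its base is not in $\lk(\cQ)$ and some vertex carries half-edges labelled $Q$ and $B$.
\item Let $C$ be a heavy $\lk(\cQ)$-atom. Then $Q$ is a petal of $\Pi$ at $C$ if and only if every element of $\cB_Q$ is based in $C$.
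\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $Q$ and $B$ are maximal outward at some region, with non-adjacent bases. Their partitions are nested, and neither set contains the other. Nor is $\ol Q\subseteq B$, since then $\ol Q$ and $\ol B$ would be chosen sides which are apart. So $B\subsetneq\ol Q$. If $B\subsetneq B'\subsetneq\ol Q$ with $B'\in\cB$, then $Q\subsetneq\ol{B'}$, and whichever of $B',\ol{B'}$ is outward contradicts maximality. Thus $B\in\cB_Q$.

Conversely let $B\in\cB_Q$. It has a base in $\ol Q$, hence not in $\lk(\cQ)$. Choose all sides of members of $\Pi$ which properly contain $Q$ or $B$. No two are apart: if $R\supsetneq Q$ and $R'\supsetneq B$ were, we would have $B\subsetneq R'\subseteq\ol R\subsetneq\ol Q$. Extend this choice to a region. Both $\ol Q$ and, if $B$ is not a singleton, $\ol B$ have been chosen. So $Q$ and $B$ are maximal outward there.

(ii) Suppose $Q$ is a petal at $C$, and that $B\in\cB_Q$ is not based in $C$. Then $B$ has a base in $\ol C$. By Lemma \ref{lem:petal}, $B$ or $\ol B$ lies in a petal. Since $\ol B\supsetneq Q$, it is $B$ that does, and this petal is not $Q$. So some $\cP\in\Pi$ based in $C$ has $B\subseteq P$ and $Q\subseteq\ol P$. Thus $B\subseteq P\subseteq\ol Q$. Both inclusions are proper, because $B$ misses $C$, $\ol Q$ contains $C$, and $P$ does neither. This contradicts $B\in\cB_Q$.

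Conversely, suppose that all elements of $\cB_Q$ are based in $C$. They cover $\ol Q$, since $\ol Q$ is not a singleton. Hence $C\subseteq\ol Q$, and $Q$ lies in a petal by Lemma \ref{lem:petal}. Any $y\in\ol C\setminus Q$ belongs to some $B\in\cB_Q$. This $B$ also meets $C$, so it is a side of a member of $\Pi$ based in $C$, which separates $y$ from $Q$. Thus $Q$ is the whole petal.
\end{proof}

\begin{corollary}\label{cor:intrinsic}
Call a hyperplane of $\Sal^\Pi$ \emph{embraced} if its label lies in $E(\Pi)$. If an isomorphism $\Sal^\Pi\to\Sal^{\Pi'}$ takes the hyperplane labelled $\cQ\in\Pi$ to the hyperplane labelled $\cQ'\in\Pi'$, then one is embraced if and only if the other is.
\end{corollary}

\begin{proof}
Take the crossing graph of the hyperplanes and identify twins, obtaining a graph $\Lambda$. By (F1), $\Lambda$ is also obtained from $\Gamma^\pm$ by identifying twins. Let $H$ be the hyperplane labelled $\cQ$. The non-singleton $\lk(\cQ)$-atoms correspond to the non-singleton components of the complement in $\Lambda$ of the link of $[H]$. Heaviness and size can be read from $\Lambda$, and hence so can being minor. By Lemma \ref{lem:germs}, $H$ is embraced exactly when there are a minor component $C$, and a parallelism class of half-edges dual to $H$, with the following property: every half-edge outside the class which shares its vertex with a member of the class is dual to a hyperplane crossing $H$ or lying in $C$. This condition makes no reference to labels.
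\end{proof}

\subsection{The retraction}

Let $\approx$ be the equivalence relation on the cubes of $\spine$ generated by $[X,Y]\approx[X,Y']$ whenever $X\leq Y'<Y$ and $Y'$ is obtained from $Y$ by collapsing one embraced hyperplane. By Corollary \ref{cor:intrinsic}, this is well defined and $\uag$-invariant. Equivalent cubes share their bottom vertex. So by (F2) and Lemma \ref{lem:key}, in the star of any marked Salvetti the class of $c(\Pi_1,\Pi_2)$ is
\begin{equation}\label{eq:class}
\bigl\{\,c(\Pi_1,\Pi)\;:\;\Pi_1\cup(\Pi_2\setminus E(\Pi_2))\subseteq\Pi\subseteq\Pi_2\cup E(\Pi_2)\,\bigr\}.
\end{equation}
It consists of the cubes between a smallest one $c_-$ and a largest one $c_+$. A cube is \emph{critical} if it is alone in its class, that is, if $E(\Pi_2)\subseteq\Pi_1$.

\begin{definition}
A cube \emph{leads to} another if the second can be reached from the first by finitely many steps (possibly none), each passing to a face or to an equivalent cube. Let $\res$ be the union of all cubes to which some critical cube leads.
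\end{definition}

This is an invariant subcomplex. The bottom vertex never decreases during a step, so a cube in the star of a marked Salvetti leads only to cubes in the same star.

\begin{theorem}\label{thm:retract}
There is a $\uag$-equivariant strong deformation retraction of $\spine$ onto $\res$.
\end{theorem}

\begin{proof}
In the star of a fixed marked Salvetti, assign to $c(\Pi_1,\Pi_2)$ the triple
\[\bigl(-|\Pi_1|,\ \text{total number of petals of $\Pi_2$ at minor atoms},\ |\Pi_2\setminus(\Pi_1\cup E(\Pi_2))|\bigr).\]
By Lemma \ref{lem:key}(ii) it is constant on classes. We claim that it drops lexicographically on passing to a codimension-one face in a different class. This is clear if $\Pi_1$ grows. Otherwise we delete from $\Pi_2$ a partition outside $\Pi_1\cup E(\Pi_2)$. Then petals can only merge. If none do, $E(\Pi_2)$ is unchanged and the third entry drops.

Hence `leads to' induces a partial order on the classes. Define the \emph{height} of a cube to be the length of the longest strictly descending chain starting at its class. Height is $\uag$-invariant and is bounded by the number of cubes in a star. A face of a cube has smaller height unless it is in the same class. For $h\geq-1$, let $K_h$ be the union of $\res$ and all cubes of height at most $h$. These are invariant subcomplexes, with $K_{-1}=\res$ and $K_h=\spine$ for large $h$. It suffices to retract $K_h$ equivariantly onto $K_{h-1}$.

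Consider a class of height $h$ which is not in $\res$, with extreme cubes $c_-$ and $c_+$. These are distinct, since critical cubes lie in $\res$. A cube outside the class which contains $c_-$ has height greater than $h$ and does not lie in $\res$, so it is not in $K_h$. The faces of $c_+$ not containing $c_-$ lie in $K_{h-1}$. Write $c_+=c_-\times[0,1]^j$, with $c_-$ at the origin of the second factor. Straight-line projection away from the point $(\text{centre of }c_-,-1,\dots,-1)$ is a strong deformation retraction of $c_+$ onto the union of these faces. It is natural under isomorphisms of the pair $(c_+,c_-)$. Performing it for all such classes at once gives the required equivariant retraction.
\end{proof}

\subsection{Resultant complex}

We now extract the property of $\res$ which will bound its dimension. Let $S$ be a separator. A \emph{cut} is a division of $\cA_S$ into two non-empty parts. Two cuts are \emph{nested} if a part of one is disjoint from a part of the other. A cut is \emph{symmetric} if it separates no pair $\{x\},\{x^{-1}\}$. A partition with link $S$ induces a cut, its \emph{trace}, which is never symmetric. For a heavy $S$-atom $C$, each block of $\pi_C(\Pi)$ and its complement form a \emph{block cut}.

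We say that a cut \emph{fits} $\Pi$ if
\begin{enumerate}[(a)]
\item it is nested with the trace of every member of $\Pi$ with link $S$; and
\item for every heavy $S$-atom $C$, the part not containing $C$ lies in one block of $\pi_C(\Pi)$.
\end{enumerate}
By (b), such a cut is also nested with every block cut.

\begin{lemma}\label{lem:fit}
The traces of the members of $\Pi$ with link $S$, and all the block cuts of $\cA_S$, fit $\Pi$.
\end{lemma}

\begin{proof}
Partitions with the same link are not adjacent, so traces satisfy (a). They satisfy (b) by Lemma \ref{lem:petal}, and this gives (a) for block cuts. It remains to check (b) at $C$ for a block cut coming from a heavy atom $C'$. We may assume $C'\neq C$. By Lemma \ref{lem:petal}, for a member of $\Pi$ based in $C'$, the side not containing $C$ lies in one petal at $C$. That side meets $C'$, so the petal is the one containing $C'$. Thus every atom separated from $C$ by $\pi_{C'}(\Pi)$ lies in the block of $\pi_C(\Pi)$ containing $C'$. The part of our cut not containing $C$ consists of such atoms and possibly $C'$.
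\end{proof}

\begin{definition}
Fix a marked Salvetti. A cube $c(\Pi_1,\Pi_2)$ in its star is \emph{screened} if, for each link $S$ of a non-principal vertex, there is a set $\Sigma_S$ of pairwise nested cuts of $\cA_S$ such that:
\begin{itemize}
\item each member of $\Sigma_S$ fits $\Pi_2$;
\item each member of $\Sigma_S$ is symmetric, or is the trace of a member of $\Pi_1$ with link $S$;
\item any two heavy $S$-atoms are separated by a member of $\Sigma_S$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:screened}
Every cube of $\res$ is screened in the star of some marked Salvetti.
\end{proposition}

\begin{proof}
Let $c(\Pi_1,\Pi_2)$ be critical. Let $\Sigma_S$ consist of the cuts given by those blocks of $\pi_C(\Pi_2)$, for $C$ a minor $S$-atom, which contain a heavy atom. By Lemma \ref{lem:fit} they fit $\Pi_2$ and are pairwise nested. They separate any two heavy atoms, since one of the two is minor. If such a cut is not symmetric, the corresponding petal is a side of a partition with link $S$. Both sides contain heavy atoms, so this is a $\Gamma$-partition, and it lies in $E(\Pi_2)\subseteq\Pi_1$. Thus critical cubes are screened.

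Now suppose that the sets $\Sigma_S$ screen some cube $c(\Pi_1,\Pi_2)$. They also screen each of its faces, because shrinking $\Pi_2$ can only merge blocks. They screen $c(\Pi_1,\Pi_2\cup E(\Pi_2))$ as well: the blocks are unchanged by Lemma \ref{lem:key}(iii), and the new traces are block cuts. By \eqref{eq:class}, every cube equivalent to $c(\Pi_1,\Pi_2)$ is a face of this one. So a screened cube leads only to screened cubes.
\end{proof}

\section{Realising virtual cohomological dimension}\label{sec:vcd}

Let $S$ be a separator. Write $n_S$ for the number of elements of $V$ with link $S$. If $S$ has heavy atoms, let $d_S$ be their largest weight and $\mu_S$ the number of them having this weight. Sums over $C$ attached to $S$ run over its heavy atoms. Put
\[
r(S)=\begin{cases}
(N_S-2)\,d_S+\sum_C d(C)&\text{if $S$ has a heavy atom,}\\
N_S-3&\text{if $S$ is the link of a principal vertex,}\\
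0&\text{otherwise,}
\end{cases}
\]
and let $\rho=z+\sum_S r(S)$, summing over all separators. We will show that $\dim(\res)\leq\rho\leq M(L)$.

\subsection{Counting partitions}

Fix a cube $c(\Pi_1,\Pi_2)$, and let $\Pi^*$ consist of $\Pi_2$ and all thin partitions. For a separator $S$, let $t_S$ be the number of distinct traces of members of $\Pi^*$ with link $S$, and let $\ell_S$ be the number of members of $\Pi_1$ with link $S$. Put $p_C=|\pi_C(\Pi_2)|$ and
\[e(S)=t_S-2n_S-\ell_S+\sum_C d(C)\,p_C.\]

\begin{lemma}\label{lem:count}
We have $\dim c(\Pi_1,\Pi_2)\leq z+\sum_S e(S)$.
\end{lemma}

\begin{proof}
The members of $\Pi^*$ with a given link $T$ and a given trace have a common base $m$. Their sides containing $m$ form a chain under inclusion. Call a consecutive pair $P\subsetneq P'$ in this chain a \emph{gap}, with base $m$, \emph{ends} $P$ and $\ol{P'}$, and \emph{interior} $D=P'\setminus P$. The interior is a non-empty union of non-full $T$-atoms. The total number of gaps is $|\Pi^*|-\sum_S t_S$. Since $|\Pi^*|=|\Pi_2|+\sum_S2n_S-z$ and $|\Pi_1|=\sum_S\ell_S$, we must show that there are at most $\sum_S\sum_C d(C)p_C$ gaps.

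Given a gap, choose a $T$-atom $A\subseteq D$ with $S=\partial A$ as large as possible. Then $S\subsetneq T$, so the $S$-atom $C$ containing $m$ is not a singleton. Both $A$ and $C$ are full $S$-atoms, and $m\notin A$. So $S$ is a separator and $C$ is heavy. Assign to the gap the pair consisting of $C$ and the block of $\pi_C(\Pi_2)$ containing $A$. We claim that distinct gaps assigned the same pair have adjacent bases. These bases lie in $C$ and are adjacent to all of $S$, so each pair then receives at most $d(C)$ gaps, as required.

Suppose that two gaps are assigned the same pair and that their bases $m,m'$ are not adjacent. Denote the ends of the first by $B_1,B_2$, and use primes for the data of the second. The partitions involved are all based in $C$, so none separates $A$ from $A'$. Hence $A\subseteq D\cap D'$. These partitions are pairwise nested, and the sides opposite the four ends all contain $A$. Therefore any two ends which meet are comparable under inclusion.

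Next, $m'^{\pm1}\notin D$. Otherwise $D$ would contain a $T$-atom which meets $C$ and whose boundary contains $S$. By the choice of $A$ this boundary would equal $S$, so the atom would be $C$, although $m\notin D$. Thus $m'^{\pm1}\in B_1\cup B_2$, and likewise $m^{\pm1}\in B_1'\cup B_2'$.

After relabelling, and inverting $m$ if necessary, we may assume that $B_1$ is maximal among the four ends and that $m\in B_1\cap B_1'$. Then $B_1'\subseteq B_1$, so $m^{-1}\in B_2'$. Hence $B_2'\not\subseteq B_1$, and by maximality $B_2'\cap B_1=\emptyset$. It follows that the partition with side $B_1'$ splits $m$ and that the one with side $B_1$ splits $m'$. So $T=T'$. Each full $T$-atom lies in $B_1'$ or $B_2'$, so it lies in $B_1$ exactly when it lies in $B_1'$. The two gaps therefore belong to the same chain. Their interiors meet, so they are equal.
\end{proof}

\begin{lemma}\label{lem:tree}
If $S$ is the link of a non-principal vertex, then $e(S)\leq r(S)+\mu_S-1$, and $e(S)\leq r(S)$ if the cube is screened. For all other separators, $e(S)\leq r(S)$.
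\end{lemma}

\begin{proof}
Write $N=N_S$, and let $k$ be the number of heavy $S$-atoms. Take the following cuts of $\cA_S$: the traces counted by $t_S$; the block cuts; the cuts isolating a single non-heavy atom; and, in the screened case, the members of $\Sigma_S$. The trace of a thin partition isolates a single atom, so by Lemma \ref{lem:fit} all these cuts are pairwise nested. By Buneman's theorem \cite{Bun}, there is a finite tree with a map from $\cA_S$ to its vertex set, such that its edges correspond bijectively to our cuts and each vertex outside the image has valence at least $3$. Let $w$ be the number of such vertices.

Any two atoms are separated by one of the cuts, so the map is injective and the tree has $N+w-1$ edges. The edges at an atom correspond to the maximal parts not containing it. So a non-heavy atom is a leaf, and by (b) a heavy atom $C$ has valence $p_C$. The sum of $(\text{valence}-2)$ over the vertices of a tree is $-2$, whence
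\begin{equation}\label{eq:euler}
w+\sum_C(p_C-1)\leq N-2.
\end{equation}

If $n_S=0$, then $t_S=0$, and \eqref{eq:euler} gives $e(S)\leq r(S)$. Suppose that $n_S\geq1$ and $k=0$. The $N-2n_S$ edges at non-singleton atoms give symmetric cuts, which are not traces. So $e(S)\leq t_S-2n_S\leq w-1\leq N-3=r(S)$.

Finally let $n_S,k\geq1$, so that $S$ is the link of a non-principal vertex and $N\geq3$. Of the $N-k$ edges at non-heavy atoms, exactly $2n_S$ are traces. Call the other $w+k-1$ edges of the tree \emph{inner}. Then $t_S-2n_S$ is the number of inner edges which are traces of members of $\Pi^*$. Since $d_S\geq1$, \eqref{eq:euler} gives
\begin{equation}\label{eq:r}
w+d_S\sum_C(p_C-1)+\sum_C d(C)\leq r(S).
\end{equation}

If $p_C=1$, the edge at $C$ is inner and symmetric. Hence $t_S-2n_S\leq w-1+|\{C:p_C\geq2\}|$. When $p_C\geq2$, we have $1+d(C)(p_C-1)\leq d_S(p_C-1)$ unless $d(C)=d_S$, in which case the left side is larger by one. So \eqref{eq:r} gives $e(S)\leq r(S)+\mu_S-1$.

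If the cube is screened, deleting the inner edges which belong to $\Sigma_S$ leaves the heavy atoms in $k$ different components. There are thus at least $k-1$ such edges, and each is symmetric or the trace of a member of $\Pi_1$. Hence $t_S-2n_S-\ell_S\leq w$, and \eqref{eq:r} gives $e(S)\leq r(S)$.
\end{proof}

\subsection{A large set of principal partitions}\label{subsec:construction}

Let $L_0\subseteq V$ contain one vertex from each twin class of principal vertices. For each heavy atom $C$, choose a clique $J_C\subseteq C\cap L_0$ of $d(C)$ vertices adjacent to all of $\partial C$. To find one, start with any clique realising $d(C)$, and replace its vertices one at a time by elements of $L_0$ with equal or larger link. Each new vertex is adjacent to all of $\partial C$ and has a neighbour in $C$, so it lies in $C$.

For each separator $S$ with a heavy atom, build a tree $\cT_S$ with vertex set $\cA_S$. Join the heavy atoms $C_1,\dots,C_{\mu_S}$ of weight $d_S$ in a path. If $S$ is a link, pick $u$ with $\lk(u)=S$ and attach $\{u\}$ as a leaf to $C_{\mu_S}$. Attach all remaining atoms as leaves to $C_1$. Write $q_C$ for the valence of $C$. The sum of $(\text{valence}-1)$ over this tree is $N_S-2$, so
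\begin{equation}\label{eq:q}
\sum_C d(C)\,q_C=r(S).
\end{equation}

For $m\in L_0$, let $\cD_m$ be the set of $\lk(m)$-atoms other than $\{m\}$ and $\{m^{-1}\}$. Suppose $S\subsetneq\lk(m)$ is the boundary of one of them. Then $m$ lies in a heavy $S$-atom $C$, and the members of $\cD_m$ with boundary $S$ are exactly those of $\cA_S\setminus\{C\}$. We colour $\cD_m$, treating the boundaries $S$ in decreasing order of cardinality.
\begin{enumerate}[(R1)]
\item If $S=\lk(m)$, each atom with boundary $S$ receives its own new colour.
\item If $S\subsetneq\lk(m)$ and $m\in J_C$, each component of $\cT_S\setminus\{C\}$ receives its own new colour.
\item If $S\subsetneq\lk(m)$ and $m\notin J_C$, all atoms with boundary $S$ receive the colour of the atom $B\in\cD_m$ containing $J_C\setminus\lk(m)$.
\end{enumerate}
In (R3), the clique $J_C\setminus\lk(m)$ is non-empty because $|J_C|=d(C)$. Also $\partial B\supseteq S$, and equality would force $B=C\ni m$. So $\partial B\supsetneq S$, and $B$ has already been coloured. We write $\chi_m(x)$ for the colour of the atom containing $x$.

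Let $m,m'\in L_0$ be distinct and non-adjacent. Neither link contains the other, so $m'$, $m'^{-1}$ and $\lk(m')\setminus\lk(m)$ lie in a single member of $\cD_m$. Let $W(m,m')$ be the union of the members of $\cD_m$ whose colour is not $\chi_m(m')$.

\begin{lemma}\label{lem:colours}
The sets $W(m,m')$ and $W(m',m)$ are disjoint.
\end{lemma}

\begin{proof}
Suppose $x$ lies in both. Its $\lk(m)$-atom misses $\lk(m')$, so it is contained in the $\lk(m')$-atom of $x$. By symmetry these two atoms are the same set $A$, and $S=\partial A$ is a proper subset of both links. Choose $x$ with $|S|$ as large as possible, and let $C,C'$ be the $S$-atoms containing $m,m'$.

Suppose $C\neq C'$. Since $\chi_m$ distinguishes $A$ from $C'$, rule (R2) was used, and $C$ separates $A$ from $C'$ in $\cT_S$. Likewise $C'$ separates $A$ from $C$. This is impossible in a tree.

So $C=C'$. At least one of $m,m'$ is outside the clique $J_C$, say $m$. Take $y\in J_C\setminus\lk(m)$. By (R3), $\chi_m(y)=\chi_m(x)$, so $y\in W(m,m')$. In particular $y$ is neither equal nor adjacent to $m'$. Thus $m'\notin J_C$, and (R3) gives $\chi_{m'}(y)=\chi_{m'}(x)$, so $y\in W(m',m)$. But the boundary of the atom containing $y$ is strictly larger than $S$, contrary to the choice of $x$.
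\end{proof}

Let $c_m$ be the number of colours used by $\chi_m$, and order them arbitrarily. For $1\leq i<c_m$, the vertex $m$ together with the atoms having the first $i$ colours is a side of a $\Gamma$-partition based at $m$. Let $\Pi_0$ be the set of all these partitions, for all $m\in L_0$.

\begin{proposition}\label{prop:lower}
The set $\Pi_0$ is compatible and has $\rho$ elements. Hence $\rho\leq M(L)$.
\end{proposition}

\begin{proof}
Members of $\Pi_0$ with equal or adjacent bases in $L_0$ are compatible. Consider members based at distinct non-adjacent $m,m'\in L_0$. The first has a side contained in $\{m^{\pm1}\}\cup W(m,m')$, and the second has one contained in $\{m'^{\pm1}\}\cup W(m',m)$. These are disjoint by Lemma \ref{lem:colours}.

Central vertices lie in $L_0$, and $c_m=0$ exactly when $m$ is central. So $|\Pi_0|=z+\sum_{m\in L_0}(c_m-1)$. Rule (R1) creates $N_{\lk(m)}-2$ colours for each $m$. Rule (R2) creates $q_C$ colours for each heavy atom $C$ and each of the $d(C)$ vertices of $J_C$. By \eqref{eq:q},
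\[|\Pi_0|=z+\sum_{m\in L_0}(N_{\lk(m)}-3)+\sum_S\sum_C d(C)\,q_C=\rho.\qedhere\]
\end{proof}

Together with Theorem \ref{thm:retract}, the next statement proves Theorem \ref{thm:A}.

\begin{corollary}\label{cor:main}
For every $\Gamma$, we have $M(L)=\vcdu=\dim(\res)=\rho$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:retract}, $\res$ is contractible, so $\vcdu\leq\dim(\res)$. Proposition \ref{prop:screened} and Lemmas \ref{lem:count} and \ref{lem:tree} give $\dim(\res)\leq\rho$. Proposition \ref{prop:lower} and Theorem \ref{thm:MV} give $\rho\leq M(L)\leq\vcdu$.
\end{proof}

\section{Application: The exact gap between $\vcdu$ and $\dim(\spine)$}\label{sec:gap}

Let $u$ be non-principal and $S=\lk(u)$. The heavy $S$-atoms correspond to the components of $\Gamma\setminus\operatorname{st}(u)$ containing a vertex which dominates $u$, and $\mu_S=\mu(u)$. So the following is Theorem \ref{thm:C}.

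\begin{theorem}\label{thm:gap}
We have $\dim(\spine)=\vcdu+\sum_S(\mu_S-1)$, where $S$ runs over the links of non-principal vertices.
\end{theorem}

\begin{proof}
The upper bound on $\dim(\spine)$ follows from Lemmas \ref{lem:count} and \ref{lem:tree} and Corollary \ref{cor:main}.

For the lower bound, $\Pi_0\cup E(\Pi_0)$ is compatible by Lemma \ref{lem:key}(i), and $\Pi_0$ consists of $\vcdu$ partitions with principal bases. It is enough to find $\mu_S-1$ members of $E(\Pi_0)$ with link $S$, for each $S$ in the sum. By \eqref{eq:blocks}, (R2) and (R3), the blocks of $\pi_C(\Pi_0)$ at a heavy $S$-atom $C$ are the components of $\cT_S\setminus\{C\}$. Consider an edge $C_iC_{i+1}$ of $\cT_S$. One of its endpoints is minor, and we take the petal at that endpoint which contains the other. The edge separates $\{u\}$ from $\{u^{-1}\}$, where $u$ is the vertex picked in \S\ref{subsec:construction}, and it has a heavy atom on each side. So the petal is a side of a $\Gamma$-partition with link $S$, which is embraced by $\Pi_0$. The $\mu_S-1$ edges give partitions with distinct traces.
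\end{proof}

\begin{example}
Let $\Gamma$ be a tree which is not a star, with $a$ edges and $b$ leaves. Its separators are the sets $\{v^{\pm1}\}$ and $\lk(v)$, for $v$ not a leaf. If $v$ has valence $\delta$ and has $k_v$ neighbours which are not leaves, then $\{v^{\pm1}\}$ has $2\delta-k_v$ full atoms. Of these, $k_v$ are heavy, all with weight one. So $r(\{v^{\pm1}\})=2\delta-2$, while $r(\lk(v))=-1$. Summing gives
\[\vcdu=a+b-3,\qquad\dim(\spine)-\vcdu=\sum_{v\text{ adjacent to a leaf}}(k_v-1).\]
This recovers the values $3d-1$ and $d-1$ found in \cite{Cor} for the $d$-rake, and the values $11$ and $3$ found there for the tree $\Delta$.
\end{example}

\begin{example}
Let $A_\Gamma=\mathbb Z^{d_1}*\dots*\mathbb Z^{d_k}*F_n$, where $k,n\geq1$ and all $d_i\geq2$, and put $d=\max_i d_i$. Then $\vcdu=(k+2n-2)d$. The dimension of the spine exceeds this by $|\{i:d_i=d\}|-1$. So $\spine$ has optimal dimension whenever the largest abelian factor is unique, even though the vertices dominating an isolated vertex are spread over $k$ components.
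\end{example}

\footnotesize
\begin{thebibliography}{DSW21}

\bibitem[Abg25]{Abg} A.~Abgrall, \emph{Relative untwisted outer space for right-angled Artin groups}, arXiv:2503.09588.

\bibitem[AM25]{AM} P.~Ardaiz Gal\'e and C.~Mart\'inez P\'erez, \emph{The McCullough--Miller complex for right angled Artin groups}, arXiv:2506.03377.

\bibitem[BCV23]{BCV} C.~Bregman, R.~Charney and K.~Vogtmann, \emph{Outer space for RAAGs}, Duke Math. J. 172 (2023).

\bibitem[Bro82]{Bro} K.~S.~Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[Bun71]{Bun} P.~Buneman, \emph{The recovery of trees from measures of dissimilarity}, in Mathematics in the Archaeological and Historical Sciences, Edinburgh University Press, 1971.

\bibitem[CSV17]{CSV} R.~Charney, N.~Stambaugh and K.~Vogtmann, \emph{Outer space for untwisted automorphisms of right-angled Artin groups}, Geom. Topol. 21 (2017).

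\bibitem[CV09]{ChV} R.~Charney and K.~Vogtmann, \emph{Finiteness properties of automorphism groups of right-angled Artin groups}, Bull. Lond. Math. Soc. 41 (2009).

\bibitem[Cor25a]{Cor} G.~Corrigan, \emph{Realising VCD for untwisted automorphism groups of RAAGs}, arXiv:2501.03900.

\bibitem[Cor25b]{Cor2} G.~Corrigan, \emph{Outer space and finiteness properties for symmetric automorphisms of RAAGs, and generalisations}, arXiv:2503.05527.

\bibitem[CV86]{CuV} M.~Culler and K.~Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. 84 (1986).

\bibitem[DSW21]{DSW} M.~B.~Day, A.~W.~Sale and R.~D.~Wade, \emph{Calculating the virtual cohomological dimension of the automorphism group of a RAAG}, Bull. Lond. Math. Soc. 53 (2021).

\bibitem[For98]{For} R.~Forman, \emph{Morse theory for cell complexes}, Adv. Math. 134 (1998).

\bibitem[GL07]{GL} V.~Guirardel and G.~Levitt, \emph{The outer space of a free product}, Proc. Lond. Math. Soc. 94 (2007).

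\bibitem[MM96]{MM} D.~McCullough and A.~Miller, \emph{Symmetric automorphisms of free products}, Mem. Amer. Math. Soc. 122 (1996).

\bibitem[MV21]{MV} B.~Millard and K.~Vogtmann, \emph{Cube complexes and abelian subgroups of automorphism groups of RAAGs}, Math. Proc. Cambridge Philos. Soc. 170 (2021); arXiv:1902.00871.

\end{thebibliography}

\end{document}
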